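\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[Noise-induced Explosion]{Noise-induced Explosion of Polynomial Flows in Several Complex Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every nonlinear polynomial differential equation in one complex variable is stabilized by additive noise. We show that this fails in every higher dimension, and that the noise can itself be the cause of explosion. We give a cubic vector field, on $\CC^2$ and on $\RR^2$, which has a globally asymptotically stable fixed point and explodes almost surely under any nondegenerate additive noise. We then prove explosion for every finite network of complex anharmonic oscillators with potentials of a common degree at least eleven, whatever the friction and the linear coupling. For a single frictionless oscillator the deterministic blow-up is confined to a null set, exactly as in the planar examples. Both results come from a general criterion for explosion which uses no Lyapunov function.
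\end{abstract}

\maketitle

\section{Introduction}

Additive noise can remove finite-time blow-up. The basic example is $\dot z=z^2$ in the complex plane. Solutions that start on the positive real axis reach infinity in finite time, yet an arbitrarily small Brownian forcing gives a process which exists for all time and has a unique invariant probability measure \cite{GHW,BHW,AKM}. Athreya, Kolba and Mattingly \cite{AKM} proved that convergence to this measure is exponential and uniform in the initial condition, and they asked for general theorems about the phenomenon. Herzog and Mattingly \cite{HM1,HM2} supplied one. The same conclusions hold for
\begin{equation}\label{eq:HM}
dz_t=P(z_t)\,dt+\sigma\,dB_t
\end{equation}
whenever $P$ is a complex polynomial of degree at least two, $B$ is a complex Brownian motion and $\sigma>0$.

It is natural to ask whether noise still prevents explosion when $P$ is a polynomial vector field on $\CC^N$. A particular system on $\CC^2$ is stabilized in \cite{Chen}, and the question is relevant to the complex Langevin method, where runaway trajectories are a known difficulty \cite{Seiler}. There is a simple reason to expect a positive answer. A solution of a holomorphic equation can be continued to complex time. If it blows up at an isolated singularity, then moving the initial point by a small imaginary time takes the singularity off the real axis. Such a blow-up is unstable, and one expects the noise to make the process miss it.

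We show that the answer is negative for every $N\geq2$. The process does miss any given blow-up, but during each excursion towards infinity the flow amplifies the noise. The amplified kicks increase the energy on average, the excursions become more frequent, and infinitely many of them occur in finite time. In our first example the deterministic system has no blow-up at all and every solution converges to the origin. Our second result treats a whole family, the complexified anharmonic oscillators. These have isolated fixed points, and a single frictionless oscillator has the same kind of rare blow-up as \eqref{eq:HM}.

Destabilization by additive noise was discovered by Scheutzow \cite{Sch}, who constructed non-polynomial examples in the plane. The mechanism in our first example is close to the one found by Gomez, Lee, Mueller, Neuman and Salins \cite{GLMNS} for second-order equations with superlinear multiplicative noise. Here the noise is constant, and its amplification comes from the flow. Our results differ from the failure of strong completeness in \cite{LS}, where only exceptional random initial points explode. We prove explosion from every fixed initial point.

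The method of \cite{AKM} solves transport equations along the deterministic flow and joins the solutions through diffusive regions, where a second-order equation must be solved. We keep the transport equations, but we use their solutions as test functions for the Fokker--Planck equation. The diffusive regions are then handled by Sobolev inequalities, and no patching is needed. The energy estimate behind this is classical for divergence-free drifts. The use of functional inequalities to detect explosion is standard for Brownian motion on manifolds \cite{Gri}, and the role played by approximate first integrals of finite Dirichlet energy is familiar from the theory of relaxation-enhancing flows \cite{CKRZ}.

We do not settle the question for generic polynomial vector fields, nor for oscillators of degree below eleven. These problems are discussed in Section~\ref{sec:conclusion}.

\section{A Criterion for Explosion}\label{sec:criterion}

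Let $b$ be a polynomial vector field on $\RR^n$ with constant divergence, let $\Sigma$ be an invertible real $n\times n$ matrix, and let $W$ be a standard Brownian motion in $\RR^n$. We consider
\begin{equation}\label{eq:sde}
dZ_t=b(Z_t)\,dt+\Sigma\,dW_t
\end{equation}
and write $\zeta$ for its explosion time. For a real function $g\in H^1(\RR^n)$ we set
\[
Q=\int\big(g^2+|\nabla g|^2\big),\qquad \mu(B)=\int_Bg^2 .
\]
Integrals are with respect to Lebesgue measure unless stated otherwise.

\begin{definition}\label{def:tight}
A compactly supported $g\in H^1(\RR^n)$ is \textsc{$K$-admissible} if
\begin{equation}\label{eq:adm}
\Big|\int g^2\,b\cdot\nabla\Phi\Big|\leq K\Big(\|\Phi\|_\infty\,Q+Q^{1/2}\|g\nabla\Phi\|_{L^2}\Big)
\end{equation}
for every compactly supported Lipschitz function $\Phi$. The vector field $b$ is \textsc{tight} if there is a $\delta>0$ with the following property. For every $K$ there is a $C$ such that all $K$-admissible functions satisfy
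\[
\mu(|z|\geq r)\leq Cr^{-\delta}Q\qquad\text{for all }r\geq1 .
\]
\end{definition}

The definition does not involve $\Sigma$. Inequality \eqref{eq:adm} says that the measure $\mu$ is approximately invariant under the flow of $b$. Tightness says that no such measure can be both smooth and located far from the origin.

\begin{theorem}\label{thm:criterion}
If $b$ is tight, then for every invertible $\Sigma$ there are $c,C>0$ such that
\begin{equation}\label{eq:expl}
\PP_z(\zeta>t)\leq Ce^{-ct}\qquad\text{for all }z\in\RR^n\text{ and }t\geq0 .
\end{equation}
\end{theorem}

Thus the process explodes almost surely, and the mean explosion time is bounded uniformly in the initial condition.

\subsection{General Strategy}
To verify tightness we first identify the \emph{thin} regions near infinity. These have small width in some direction, so a Sobolev inequality shows that they carry little mass, whatever the drift. Next we identify the \emph{transport} regions, whose orbits soon enter a thin region. There we construct a function $\Phi$ that increases along the flow, and \eqref{eq:adm} bounds their mass by that of the thin region. Some orbits never reach a thin region. We connect these to the transport regions by short curves across the flow, and use the bound on $\nabla g$.

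\section{The Model Problems}

We identify $\CC^N$ with $\RR^{2N}$, so the noise in \eqref{eq:sde} need not respect the complex structure. Our first model is the system
\begin{equation}\label{eq:cubic}
\dot x=x^2y-\gamma x,\qquad \dot y=-xy^2-\gamma y ,
\end{equation}
where $(x,y)\in\KK^2$, the field $\KK$ is $\RR$ or $\CC$, and $\gamma\geq0$.

\begin{theorem}\label{thm:cubic}
Every solution of \eqref{eq:cubic} exists for all time, and for $\gamma>0$ the origin is globally asymptotically stable. Nevertheless, if $b$ is the right-hand side of \eqref{eq:cubic}, then \eqref{eq:expl} holds for every invertible $\Sigma$.
\end{theorem}

Appending the equations $\dot z_j=-z_j$ and comparing with \cite{HM1,HM2}, we obtain the following.

\begin{corollary}
Let $B$ be a standard Brownian motion in $\CC^N$ and let $\sigma>0$. Equation \eqref{eq:HM} is non-explosive for every holomorphic polynomial vector field $P$ on $\CC^N$ if and only if $N=1$.
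\end{corollary}

The cubic part of \eqref{eq:cubic} vanishes on the coordinate axes, and one might suspect that explosion depends on this degeneracy. Our second model shows that it does not. Let $m\geq1$, let $V_1,\dots,V_m$ be complex polynomials of degree $k$, and let $\gamma_j$ and $M_{jl}$ be complex numbers. On $\CC^{2m}$ consider
\begin{equation}\label{eq:osc}
\dot q_j=p_j,\qquad \dot p_j=-V_j'(q_j)-\gamma_jp_j+\sum_{l=1}^mM_{jl}q_l .
\end{equation}

\begin{theorem}\label{thm:osc}
Let $k\geq11$ and let $b$ be the right-hand side of \eqref{eq:osc}. Then \eqref{eq:expl} holds for all choices of $m$, $V_j$, $\gamma_j$ and $M_{jl}$, and for every invertible $\Sigma$.
\end{theorem}

For a single oscillator without friction, almost every deterministic solution is global and recurrent (Proposition~\ref{prop:det}). A null set of blow-up solutions is therefore no indication that noise will prevent explosion.

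\section{Outline of Paper}
In Section~\ref{sec:consequences} we prove Theorem~\ref{thm:criterion}. In Section~\ref{sec:det} we describe the deterministic flows, and in Section~\ref{sec:balance} we explain by a scaling argument why the noise should cause explosion. In Section~\ref{sec:cubic} we show that \eqref{eq:cubic} is tight, and in Section~\ref{sec:osc} we do the same for \eqref{eq:osc}. Section~\ref{sec:conclusion} lists open problems. The Appendix contains the two Sobolev inequalities used for the thin regions.

\section{Consequences of Tightness}\label{sec:consequences}

In this section $b$ is tight, $A=\Sigma\Sigma^T$ and $\lambda=1+|\dv b|$. We write $\E_f$ for the expectation when $Z_0$ has density $f$. The first step is to show that the process spends little time far from the origin.

\begin{lemma}\label{lem:occupation}
For every $M>0$ there are $c\in(0,1)$ and $C$ such that, for every Gaussian density $f$ and every $r\geq0$,
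\[
\E_f\int_0^\zeta e^{-\lambda t}\,\one_{\{|Z_t|\geq r\}}\,dt\leq C\big(\|f\|_\infty(1+r)^{-M}\big)^c .
\]
\end{lemma}

\begin{proof}
Let $G$ solve
\begin{equation}\label{eq:green}
\lambda G+\dv(bG)-\tfrac12\dv(A\nabla G)=f\quad\text{in }\{|z|<R\},\qquad G=0\quad\text{on }\{|z|=R\},
\end{equation}
and extend it by zero. By Dynkin's formula, $G$ is the density of the occupation measure of $Z$, discounted by $e^{-\lambda t}$, up to the exit time from the ball. Since $\lambda+\dv b\geq1$, the maximum principle gives $0<G\leq\|f\|_\infty$ inside the ball. By Hopf's lemma, $G$ is comparable to the distance from the boundary.

Put $a=\delta/2$, $\kappa=a/(M+n)$ and $g=G^{(1+\kappa)/2}$. The function $G^{\kappa-1}$ is integrable over the ball, so $g\in H^1(\RR^n)$. We multiply \eqref{eq:green} by $(1+\kappa)G^\kappa\Phi$ and integrate by parts. There are no boundary terms, and we obtain
\begin{equation}\label{eq:energy}
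\int g^2\,b\cdot\nabla\Phi=\int\Phi\,\big(e-(1+\kappa)fG^\kappa\big)+\int g\,A\nabla g\cdot\nabla\Phi ,
\end{equation}
where
\[
e=\big((1+\kappa)\lambda+\kappa\dv b\big)g^2+\frac{2\kappa}{1+\kappa}A\nabla g\cdot\nabla g .
\]
The integral of $e$ is comparable to $Q$. Taking $\Phi=1$ on the ball, we find
\[
\int e=(1+\kappa)\int fG^\kappa\leq(1+\kappa)\|f\|_\infty^\kappa .
\]
It follows that $Q\leq C\|f\|_\infty^\kappa$, and \eqref{eq:energy} shows that $g$ is $K$-admissible. Here $C$ and $K$ do not depend on $f$ or $R$.

Tightness now gives $\int(1+|z|)^aG^{1+\kappa}\leq C\|f\|_\infty^\kappa$. By H\"older's inequality,
\[
\int_{|z|\geq r}G\leq\big(C\|f\|_\infty^\kappa\big)^{\frac1{1+\kappa}}\Big(\int_{|z|\geq r}(1+|z|)^{-M-n}\Big)^{\frac\kappa{1+\kappa}} .
\]
Letting $R\to\infty$ proves the lemma with $c=\kappa/(1+\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
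Apply Lemma~\ref{lem:occupation} with $r=0$ and a Gaussian of large variance. Then $\E_f(1-e^{-\lambda\zeta})$ is as small as we like. Hence $\PP_z(\zeta\leq1)\geq\frac12$ on some bounded set of positive measure. The process killed on leaving a ball has a positive continuous transition density, so
\begin{equation}\label{eq:local}
\inf_{|z|\leq\rho_0}\PP_z(\zeta\leq2)>0\qquad\text{for every }\rho_0 .
\end{equation}

Now let $|z|=\rho$ be large, let $D$ be the degree of $b$, and put $t_0=\rho^{-2D-2}$. On the unit ball around $z$ we have $|b|\leq C\rho^D$, and the process leaves this ball before time $t_0$ with probability at most $C/\rho$. By Girsanov's theorem, the law of $Z_{t_0}$ is within $C/\rho$ in total variation of the Gaussian law with mean $z$ and covariance $t_0A$. Its density $f$ satisfies $\|f\|_\infty\leq C\rho^{n(D+1)}$.

Let $\tau$ be the minimum of $\zeta$ and the first time at which $|Z_t|\leq\rho^{1/2}$. Lemma~\ref{lem:occupation}, with $r=\rho^{1/2}$ and $M=2n(D+1)+2$, gives $\E_f\int_0^\tau e^{-\lambda t}dt\leq C\rho^{-c}$. By Markov's inequality and the Markov property at time $t_0$,
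\[
\PP_z\big(\tau>2\rho^{-c/2}\big)\leq C\rho^{-c/2}.
\]
We apply this at the radii $\rho,\rho^{1/2},\rho^{1/4},\dots$ for as long as they exceed $\rho_0$. The times and the failure probabilities each add up to at most $C\sum_{i\geq0}\rho_0^{-2^ic/2}$, which is less than $\frac12$ if $\rho_0$ is large. So from any initial point, with probability at least $\frac12$, the process either explodes or enters $\{|z|\leq\rho_0\}$ before time one. Together with \eqref{eq:local} this gives $\inf_z\PP_z(\zeta\leq3)>0$, and \eqref{eq:expl} follows from the Markov property.
\end{proof}

\section{Deterministic Equations}\label{sec:det}

For \eqref{eq:cubic}, the product $w=xy$ satisfies $\dot w=-2\gamma w$. Therefore $w_t=w_0e^{-2\gamma t}$ and
\[
x_t=x_0\exp\Big(\int_0^tw_s\,ds-\gamma t\Big),\qquad y_t=y_0\exp\Big(-\int_0^tw_s\,ds-\gamma t\Big).
\]
All solutions are global. If $\gamma>0$, then $|(x_t,y_t)|\leq|(x_0,y_0)|\,e^{|w_0|/2\gamma}e^{-\gamma t}$. This proves the first assertion of Theorem~\ref{thm:cubic}.

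The following proposition is not needed for the proof of Theorem~\ref{thm:osc}, but it shows that the explosion there is due to the noise.

\begin{proposition}\label{prop:det}
Consider $\dot q=p$, $\dot p=-V'(q)$ on $\CC^2$, where $\deg V=k\geq3$, and let $H=p^2/2+V(q)$. The sets $\{|H|\leq E\}$ have finite volume. The initial conditions which lead to blow-up form a nonempty set of measure zero, and almost every solution returns arbitrarily close to its initial point at arbitrarily large times.
\end{proposition}

\begin{proof}
Taking $H$ as a variable in place of $p$, we see that the volume of $\{|H|\leq E\}$ is
\[
\int_\CC\int_{|h|\leq E}\frac{d^2h\,d^2q}{|h-V(q)|}\leq C\int_\CC\frac{E^2\,d^2q}{E+|V(q)|}<\infty .
\]
On a level curve of $H$, the function $\tau=\int_q^\infty dq/p$ is well defined and holomorphic for large $|q|$. It takes all small nonzero values, and $\dot\tau=-1$. A solution blows up in forward time exactly when it reaches a point where $\tau$ is small and positive. These points form a nonempty null set, and the blow-up set is covered by its preimages under the flow at rational times. The flow preserves $H$ and volume, so the last claim is Poincar\'e's recurrence theorem.
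\end{proof}

\section{Dominant Balances}\label{sec:balance}

This section is heuristic and is not used in the proofs.

In \eqref{eq:cubic}, suppose that $w$ is large and that its real part is comparable to $|w|$. Then $|x|$ grows exponentially at rate $|w|$, and the noise enters the equation for $w$ multiplied by $x$. When $|x|$ reaches $|w|^{3/2}$, the noise changes $w$ by an amount comparable to $w$. This takes a time of order $|w|^{-1}\log|w|$. Thus $\log|w|$ performs a random walk whose steps become faster as $|w|$ grows. Phase space has more volume at large $|w|$, which should give the walk a positive drift. The durations of the steps are then summable.

For the oscillator, a solution with $|H|=E$ has poles or branch points in complex time, with about $E^{(k-2)/k}$ of them per unit area. So the real time axis passes within distance $\tau$ of one at rate $\tau E^{(k-2)/k}$. During such a passage $|q|$ reaches $\tau^{-2/(k-2)}$, and the noise gives $H$ a kick of variance $\tau|V'(q)|^2\approx\tau^{-(3k-2)/(k-2)}$. Kicks of size $E$ therefore occur at rate
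\[
E^{(k-2)^2/(k(3k-2))},
\]
which is again a positive power of $E$.

In both cases the decisive kicks occur in a narrow neighborhood of a level set of a first integral. These neighborhoods are the thin regions below.

\section{Tightness for the Cubic System}\label{sec:cubic}

The divergence of \eqref{eq:cubic} is constant. Fix a $K$-admissible function $g$. From now on constants may depend on $K$ and on the vector field, but not on $g$ or on the large parameter $E$. We write $z=(x,y)$ and
\[
w=xy,\qquad u=\re w,\qquad s=\log|x/y| ,
\]
so that $b\cdot\nabla w=-2\gamma w$ and $b\cdot\nabla s=2u$. Set
\[
\cS=\{E/2\leq|w|\leq4E\},\qquad S=\tfrac65\log E,\qquad \Delta=E^{2/5}.
\]

\subsection{The Thin Regions}
By Lemma~\ref{lem:thin}(a),
\begin{equation}\label{eq:axes}
\mu\big(\min(|x|,|y|)\leq\ell\big)\leq4\ell Q\qquad\text{for every }\ell>0 .
\end{equation}
We have $\max(|x|,|y|)^2=|w|e^{|s|}$ and $\min(|x|,|y|)^2=|w|e^{-|s|}$. Hence
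\begin{equation}\label{eq:arms}
\mu\big(\cS\cap\{|s|\geq S\}\big)\leq CE^{-1/10}Q ,
\end{equation}
while on $\cS\cap\{|s|\leq S+1\}$ we have $|z|\leq CE^{11/10}$ and $\min(|x|,|y|)\geq cE^{-1/10}$.

On the part of $\cS$ where $|y|\geq|x|$ we have $|y|\geq(E/2)^{1/2}$. For fixed $y$, the function $u$ is real-linear in $x$, with gradient of length $|y|$. We apply Lemma~\ref{lem:thin}(a) in the direction of this gradient, and argue symmetrically where $|x|\geq|y|$. The results are
\begin{align}
\mu\big(\cS\cap\{|u|\leq\Delta\}\big)&\leq C\Delta E^{-1/2}Q=CE^{-1/10}Q ,\label{eq:slab}\\
\int_{\cS\cap\{|s|\leq S+1\}}\frac{|z|^2g^2}{(\Delta^2+u^2)^2}&\leq CE^{11/10}\Delta^{-3}Q=CE^{-1/10}Q .\label{eq:slab2}
\end{align}

\subsection{The Transport Region}
Let $\chi\geq0$ be a smooth cutoff which equals one on $[1,2]$ and vanishes outside $[\frac12,4]$. Let $\psi$ be the odd, piecewise linear function which satisfies $\psi(s)=s$ on $[0,S]$ and decreases to zero on $[S,S+1]$, vanishing thereafter. Define
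\[
\Phi=\chi(|w|/E)\,\frac{u}{\Delta^2+u^2}\,\psi(s).
\]
This function has compact support and $|\Phi|\leq CS/\Delta$. On its support,
\[
b\cdot\nabla\Phi=2\chi\,\frac{u^2}{\Delta^2+u^2}\,\psi'(s)+O(S/\Delta),\qquad
|\nabla\Phi|\leq CS\Big(\frac{|z|}{\Delta^2+u^2}+E^{-3/10}\Big).
\]
The main term of $b\cdot\nabla\Phi$ is nonnegative for $|s|<S$, and it is at least $-CS$ elsewhere. By \eqref{eq:adm}, \eqref{eq:arms} and \eqref{eq:slab2},
\[
\mu\big(E\leq|w|\leq2E,\ |s|<S,\ |u|\geq\Delta\big)\leq CSE^{-1/20}Q .
\]

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Adding \eqref{eq:arms} and \eqref{eq:slab} to the last bound and summing over dyadic values of $E$, we get $\mu(|w|\geq E)\leq CE^{-1/21}Q$. If $|z|\geq r$ and $|w|\leq r^{1/2}$, then $\min(|x|,|y|)\leq\sqrt2\,r^{-1/2}$. Together with \eqref{eq:axes} this gives $\mu(|z|\geq r)\leq Cr^{-1/42}Q$. So $b$ is tight, and Theorem~\ref{thm:criterion} applies.
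\end{proof}

\section{Tightness for the Oscillators}\label{sec:osc}

Here the orbits are more complicated. Those of a single oscillator are geodesics on a flat surface, and some of them are periodic and never approach infinity. We will show that a very small change in the argument of $H$ always produces an orbit which does approach infinity.

\subsection{Scaling}
We first replace $p_j$ by $p_j+2\gamma_jq_j/(k+2)$ and multiply each pair $(q_j,p_j)$ by a suitable complex constant. This linear change keeps the noise nondegenerate, and it turns \eqref{eq:osc} into
\begin{equation}\label{eq:osc2}
\dot q_j=p_j-\frac{\beta_j}{k}q_j,\qquad \dot p_j=-V_j'(q_j)-\frac{\beta_j}2p_j+\sum_lM_{jl}q_l .
\end{equation}
Here $\beta_j=2k\gamma_j/(k+2)$, the matrix $M$ has changed, and the new $V_j$ are monic of degree $k$. From now on $b$ is the right-hand side of \eqref{eq:osc2}. Its divergence is constant. We fix a $K$-admissible function $g$ and put $H_j=p_j^2/2+V_j(q_j)$.

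For large $E$ we introduce
\[
x_j=E^{-1/k}q_j,\qquad y_j=E^{-1/2}p_j,\qquad h_j=H_j/E=y_j^2/2+v_j(x_j).
\]
The polynomial $v_j$ is monic, and its other coefficients are $O(E^{-1/k})$. The symbols $\nabla$ and $|\cdot|$, applied to functions and tangent vectors, and all integrals will still refer to the variables $(q,p)$. With $\jx=(1+|x|^2)^{1/2}$, set
\[
\Theta_j=E^{-1/k}\langle x_j\rangle^{k-1},\qquad r_j=x_jv_j'(x_j)/k-v_j(x_j)=O(\Theta_j).
\]
We also fix the parameters
\begin{equation}\label{eq:par}
\nu=\frac12-\frac1k,\quad \ep=\frac1{200},\quad \eta=\frac{\ep}{2k},\quad
T=E^{\frac{1+\ep}k},\quad \ell=E^{-\frac{(3+2\ep)(k-2)}{2k^2}} .
\end{equation}

On $\{|h_j|\leq8\}$ we have
\[
|y_j|\leq C\langle x_j\rangle^{k/2},\qquad |\nabla h_j|\leq C\Theta_j,\qquad \Theta_j\leq C\big(1+|V_j'(q_j)/H_j|\big).
\]
Lemma~\ref{lem:thin}(b) therefore gives
\begin{equation}\label{eq:hardy}
\int_{|h_j|\leq8}\Theta_j^{2-\eta}g^2\leq CQ .
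\end{equation}

We concentrate on the first oscillator and drop its index. The other oscillators enter only through the cutoff
\[
\Xi=\prod_{j\neq1}\chi_*(|h_j|)\,\chi_*\big(E^{-2/k}|q_j|\big),
\]
where $\chi_*$ is smooth, takes values in $[0,1]$, equals one on $[0,2]$ and vanishes on $[4,\infty)$. Our goal is the following estimate.

\begin{proposition}\label{prop:shell}
For large $E$ we have $\int_{1\leq|h|\leq2}\Xi g^2\leq CE^{-\eta}Q$.
\end{proposition}

\subsection{The Linearized Flow}
Let $\cD=\{(x,y)\in\CC^2:\frac18<|h|<8\}$. Let $\varphi_s$ be the real-time flow of the vector field $X=(y,-v'(x))$, which preserves $h$. An orbit in $\cD$ can blow up only by $|x|\to\infty$.

We write tangent vectors as $\xi=(\xi_x,\xi_y)\in\CC^2$, so that $dh(\xi)=v'\xi_x+y\xi_y$. Consider the linear forms
\[
\alpha_1(\xi)=\frac{\xi_x}y-\frac{x}{ky}\frac{dh(\xi)}h,\qquad
\alpha_2(\xi)=-\frac{\xi_y}{v'}+\frac{y}{2v'}\frac{dh(\xi)}h .
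\]
Both take the value one on $X$, and
\begin{equation}\label{eq:overlap}
\alpha_1-\alpha_2=-\frac{r}{yv'}\frac{dh}h .
\end{equation}
On $\cD$, the quantity $|y|$ is comparable to $\jx^{k/2}$ where $|y|\geq\frac18$. Where $|y|\leq\frac14$, both $|x|$ and $|v'|$ are comparable to one. Choose a smooth $\omega=\omega(|y|)$ which vanishes for $|y|\leq\frac18$ and equals one for $|y|\geq\frac14$. Define
\[
\alpha=\omega\alpha_1+(1-\omega)\alpha_2,\qquad \|\xi\|=|\alpha(\xi)|+|dh(\xi)| .
\]
One should think of $\alpha(\xi)$ as a displacement in complex time. The formulas above give
\begin{equation}\label{eq:norm}
c\jx^{-k/2}|\xi_x|\leq\|\xi\|\leq C\Big(\jx^{-k/2}\big(|\xi_x|+|\xi_y|\big)+|dh(\xi)|\Big).
\end{equation}
In particular $\|\xi\|\leq C\Theta|\xi|$.

\begin{lemma}\label{lem:shear}
Let $\xi_s=D\varphi_s\,\xi$ along an orbit in $\cD$. Then $dh(\xi_s)$ is constant and
\[
\frac d{ds}\alpha(\xi_s)=\big(\nu+O(E^{-1/k})\big)\frac{dh(\xi)}h .
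\]
Consequently $\|\xi_s\|\leq C(1+s)\|\xi\|$, however close the orbit comes to infinity.
\end{lemma}

\begin{proof}
The linearized equations are $\dot\xi_x=\xi_y$ and $\dot\xi_y=-v''\xi_x$. They give
\[
\frac d{ds}\frac{\xi_x}y=\frac{dh(\xi)}{y^2},\qquad -\frac d{ds}\frac{\xi_y}{v'}=\frac{v''}{v'^2}\,dh(\xi).
\]
Since $X(x/y)=1+xv'/y^2$ and $X(y/v')=-1-y^2v''/v'^2$, it follows that
\[
\frac d{ds}\alpha_1(\xi_s)=\Big(\nu-\frac r{y^2}\Big)\frac{dh(\xi)}h,\qquad
\frac d{ds}\alpha_2(\xi_s)=\Big(\frac{vv''}{v'^2}-\frac12\Big)\frac{dh(\xi)}h .
\]
The first bracket is $\nu+O(E^{-1/k})$ where $|y|\geq\frac18$, and so is the second where $|y|\leq\frac14$. The remaining term is $(X\omega)(\alpha_1-\alpha_2)$, which is $O(E^{-1/k})|dh(\xi)|$ by \eqref{eq:overlap}.
\end{proof}

The next lemma removes the friction and the coupling from the problem.

\begin{lemma}\label{lem:transport}
Let $\Lambda\geq1$, and let $\Phi(x,y)$ be a Lipschitz function with compact support in $\cD\cap\{|q|\leq4E^{2/k}\}$. Suppose that $|\Phi|\leq\Lambda$ and that $|d\Phi(\xi)|\leq\Lambda\|\xi\|$ almost everywhere. Then
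\[
\Big|\int\Xi g^2\,X\Phi\Big|\leq C\Lambda E^{\eta-\nu}Q .
\]
\end{lemma}

\begin{proof}
Put $\bar\Theta=1+\sum_j\Theta_j$. On the support of $\Xi\Phi$, every $j$ satisfies $|h_j|\leq8$ and $|q_j|\leq4E^{2/k}$. Hence $\bar\Theta\leq CE$ there, and by \eqref{eq:hardy} the integral of $\bar\Theta^2g^2$ over this support is at most $CE^\eta Q$. By \eqref{eq:adm}, it suffices to show that
\[
|\nabla(\Xi\Phi)|\leq C\Lambda\bar\Theta,\qquad \big|b\cdot\nabla(\Xi\Phi)-E^\nu\,\Xi\,X\Phi\big|\leq C\Lambda\bar\Theta .
\]
The first bound follows from $\|\xi\|\leq C\Theta|\xi|$ and $|\nabla h_j|\leq C\Theta_j$.

For the second, write the $j$th component of $b$ in the coordinates $(x_j,y_j)$. It equals $E^\nu(y_j,-v_j')+b_j'$, where
\[
b_j'=-\beta_j(x_j/k,\,y_j/2)+\big(0,\,O(E^{2/k-1/2})\big).
\]
Since $2/k-1/2\leq-1/k$, we have
\[
b\cdot\nabla h_j=dh_j(b_j')=-\beta_j(h_j+r_j)+O(\Theta_j)=O(1+\Theta_j).
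\]
For $j=1$, this and \eqref{eq:norm} give $\|b_1'\|\leq C(1+\Theta)$. For $j\neq1$ it controls the derivative of $\chi_*(|h_j|)$. Finally, the derivative of $\chi_*(E^{-2/k}|q_j|)$ is supported where $|q_j|$ is comparable to $E^{2/k}$. There $E^{-2/k}|b\cdot\nabla q_j|\leq CE^{(k-2)/k}\leq C\Theta_j$.
\end{proof}

\subsection{The Thin Region}
We measure the distance to infinity along a level curve of $h$ by
\[
\varrho=\jx^{-(k-2)/2}.
\]
By \eqref{eq:norm}, $|d\varrho(\xi)|\leq C\|\xi\|$ on $\cD$. Where $\varrho\leq2\ell$, the definitions \eqref{eq:par} give
\[
\Theta^{-2}\leq CE^{2/k}\ell^{4(k-1)/(k-2)}=C\ell^2E^{-(1+2\ep)/k}.
\]
Since $\ell^2E^{-(1+2\ep)/k}\geq E^{-2}$, it follows from \eqref{eq:hardy} that
\begin{equation}\label{eq:deep}
\mu\big(\cD\cap\{\varrho\leq2\ell\}\big)\leq C\ell^2E^{\eta-(1+2\ep)/k}Q .
\end{equation}
Here and below, a subset of $\cD$ is identified with the set of points of $\CC^{2m}$ whose first oscillator lies in it.

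\subsection{The Transport Region}
Let $\psi=\min\{1,(2-\varrho/\ell)_+\}$. For $z\in\cD$ define
\[
F(z)=\sup_s\big(\psi(\varphi_sz)-s/T\big),
\]
where $s\geq0$ ranges over the lifetime of the orbit. Then $\psi\leq F\leq1$. The transport region is $\{F>0\}$, whose orbits enter the thin region before time $T$.

The function $F$ is locally Lipschitz. Indeed, if the orbit of $z$ meets $\{\varrho<\ell\}$ at a time $s_0\leq T$, then so do nearby orbits, and for these the supremum may be restricted to $[0,s_0]$. Otherwise the orbit of $z$ and nearby orbits exist on $[0,T]$, and the supremum may be restricted to that interval. Lemma~\ref{lem:shear} now shows that along any smooth curve $z(\vartheta)$ in $\cD$,
\begin{equation}\label{eq:lip}
\Big|\frac d{d\vartheta}F(z(\vartheta))\Big|\leq\frac{CT}\ell\,\|z'(\vartheta)\|\qquad\text{for almost every }\vartheta .
\end{equation}

If $F(z)>\psi(z)$, then $F(\varphi_sz)=F(z)+s/T$ for small $s\geq0$. On the set $\{F=\psi\}$ we have $XF=X\psi$ almost everywhere. Therefore
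\begin{equation}\label{eq:XF}
XF\geq\frac1T\one_{\{F>0\}}-\frac C\ell\one_{\{\varrho\leq2\ell\}}\qquad\text{almost everywhere in }\cD .
\end{equation}

Let $\chi\geq0$ be a smooth cutoff which equals one on $[\frac14,4]$ and has compact support in $(\frac18,8)$. The function $\Phi=\chi(|h|)(F-1)$ vanishes where $\varrho\leq\ell$. Hence $\jx\leq\ell^{-2/(k-2)}\leq E^{1/k}$ on its support, and Lemma~\ref{lem:transport} applies with $\Lambda=CT/\ell$. Since $X\Phi=\chi\,XF$, the bounds \eqref{eq:deep} and \eqref{eq:XF} yield
\begin{equation}\label{eq:shadow}
\int_{\frac14\leq|h|\leq4,\ F>0}\Xi g^2\leq CE^\eta\Big(T\ell\,E^{-(1+2\ep)/k}+\frac{T^2}\ell E^{-\nu}\Big)Q .
\end{equation}

\subsection{Reaching the Transport Region}
On $\cD\cap\{|x|\geq\frac18\}$ we have $|v'|\geq c\jx^{k-1}$. Consider there the vector field
\[
U=\big(ih/v'(x),\,0\big),
\]
and let $z_\vartheta$ denote its flow. This flow rotates the energy, $h(z_\vartheta)=e^{i\vartheta}h(z)$, and it leaves $\Xi$ unchanged. The coefficient $ih/v'$ and its derivative in $x$ are bounded. So if $|x|\geq\frac14$ initially, then the flow is defined for small $|\vartheta|$ and has Jacobian between $\frac12$ and $2$. Moreover $\|U\|\leq C$ and $|U|\leq CE^{1/k}$.

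The next lemma is a version of the classical fact that a fan of geodesics on a flat surface of finite area meets a singular point. Here the surface also varies with the fan.

\begin{lemma}\label{lem:fan}
There is a constant $C_1$ such that the following holds for large $E$. For every $z\in\cD$ with $|x|\geq\frac14$, there is a $\vartheta$ with $|\vartheta|\leq C_1/T$ and $F(z_\vartheta)\geq\frac12$.
\end{lemma}

\begin{proof}
Suppose not. Then no orbit starting from one of these points $z_\vartheta$ meets $\{\varrho\leq\ell\}$ up to time $T/2$. Hence $\varphi_sz_\vartheta$ is defined and bounded on the rectangle
\[
\mathcal R=[0,T/2]\times[-C_1/T,C_1/T].
\]
Write $x(s,\vartheta)$ and $y(s,\vartheta)$ for its coordinates. We will find a path in $\mathcal R$ along which $|x|\to\infty$. The constants below do not depend on $C_1$, provided that $E$ is sufficiently large.

We have $\partial_sy=-v'(x)$, and $|v'|$ is bounded below where $|y|\leq\frac14$. So there is an $s_0\in[T/4,T/4+1]$ with $|y(s_0,0)|\geq c$. Let $x_0=x(s_0,0)$, and let $a_1,\dots,a_k$ be the roots of $v=h(z)$. These roots are bounded, and $|y(s_0,0)|^2=2\prod_j|x_0-a_j|$. It follows that $|x_0-a_j|\geq c$ for every $j$.

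Choose a ray $x_0+\tau e$, with $\tau\geq0$ and $|e|=1$, which makes an angle of at least $\pi/k$ with each direction $a_j-x_0$. On this ray
\[
|x-a_j|\geq c\big(|x_0-a_j|+\tau\big)\geq c\big(\tau+\jx\big).
\]
On $\mathcal R$ the value of $h$ differs from $h(z)$ by $O(C_1/T)$. Therefore, at every point of $\mathcal R$ which is mapped to the ray,
\begin{equation}\label{eq:ray}
|y|\geq c\big(\tau+\jx\big)^{k/2}.
\end{equation}

At such a point, let $\xi=\partial_\vartheta(\varphi_sz_\vartheta)$. Then $dh(\xi)=ih$, and Lemma~\ref{lem:shear} gives $\alpha(\xi)=i\nu s+O(1+sE^{-1/k})$. By \eqref{eq:overlap} and \eqref{eq:ray}, the same estimate holds for $\alpha_1(\xi)$, and $x/y$ is bounded. Consequently
\[
\partial_sx=y,\qquad \frac1T\,\partial_\vartheta x=y\Big(\frac{i\nu s}T+o(1)\Big)\quad\text{as }E\to\infty .
\]
For $s\geq T/8$, the map $(s,T\vartheta)\mapsto x$ therefore has an invertible differential at these points, and the inverse has norm at most $C/|y|$.

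We may thus lift the ray, starting from $(s_0,0)$. In the coordinates $(s,T\vartheta)$ the lifted path has length at most
\[
C\int_0^\infty(1+\tau)^{-k/2}\,d\tau=C_2<\infty .
\]
If we take $C_1=C_2+1$, the path stays in the interior of $\mathcal R$ with $s\geq T/8$. So the whole ray lifts, which contradicts the boundedness of $x$ on $\mathcal R$.
\end{proof}

Let $\Omega=\{\frac14\leq|h|\leq4,\ |x|\geq\frac14\}$ and $I=[-2C_1/T,2C_1/T]$. By Lemma~\ref{lem:fan} and \eqref{eq:lip}, for each $z\in\Omega$ the set $\{\vartheta\in I:F(z_\vartheta)>0\}$ has measure at least $c\ell/T$. For almost every $z$ and every $\vartheta\in I$,
\[
g(z)^2\leq2g(z_\vartheta)^2+\frac CT\int_I|Ug|^2(z_{\vartheta'})\,d\vartheta' ,
\]
where the other oscillators are held fixed. We average this over the set just described, multiply by $\Xi$ and integrate over $\Omega$. This gives
\[
\int_\Omega\Xi g^2\leq\frac C\ell\int_{\frac14\leq|h|\leq4,\ F>0}\Xi g^2+CT^{-2}E^{2/k}Q .
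\]
Inserting \eqref{eq:shadow} and the value of $T$, we obtain
\[
\int_\Omega\Xi g^2\leq C\Big(E^{\eta-\ep/k}+T^2\ell^{-2}E^{\eta-\nu}+E^{-2\ep/k}\Big)Q .
\]
The exponent of $E$ in the middle term is at most
\[
-\frac{k^2-12k+12}{2k^2}+\frac{4\ep}k+\eta .
\]
For $k\geq11$ the first fraction is at least $\frac1{242}$, so this exponent is less than $-\frac1{500}<-\eta$. Hence
\begin{equation}\label{eq:Omega}
\int_\Omega\Xi g^2\leq CE^{-\eta}Q .
\end{equation}

\subsection{Proof of Tightness}

\begin{proof}[Proof of Proposition~\ref{prop:shell}]
In view of \eqref{eq:Omega}, it remains to treat the region $|x|\leq\frac14$. Let $\chi_0\geq0$ equal one on $[0,\frac14]$ and vanish on $[\frac12,\infty)$. Let $\chi_1\geq0$ equal one on $[1,2]$ and vanish outside $[\frac14,4]$. Take both to be smooth, and set
\[
\Phi=\chi_1(|h|)\,\chi_0(|x|)\,\re(x/y).
\]
On the support of $\Phi$ we have $|v|\leq\frac18$ and $|xv'|\leq\frac18$ for large $E$. Thus $|y|\geq\frac12$, and
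\[
X\re(x/y)=\re\big(1+xv'/y^2\big)\geq\tfrac12 .
\]
It follows that $X\Phi\geq\frac12\one_{\{1\leq|h|\leq2,\ |x|\leq1/4\}}-C\one_\Omega$. Lemma~\ref{lem:transport} applies with $\Lambda=C$, and together with \eqref{eq:Omega} it gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Let $\bar H=\max_j|H_j|$, and consider a point with $E\leq\bar H\leq2E$. Some oscillator has $1\leq|h_j|\leq2$ there. Either the cutoff $\Xi$ associated with that oscillator equals one, or $|q_l|\geq2E^{2/k}$ for some $l$. Points of the first kind have mass at most $CE^{-\eta}Q$, by Proposition~\ref{prop:shell} applied to each oscillator in turn. At points of the second kind $\Theta_l\geq E^{(k-2)/k}$, so by \eqref{eq:hardy} their mass is at most $CE^{-1/2}Q$. Summing over dyadic values of $E$, we get
\[
\mu(\bar H\geq E)\leq CE^{-\eta}Q .
\]

Now suppose that $|z|\geq r$ and $\bar H\leq r^{1/2}$, with $r$ large. Some $j$ satisfies $|p_j|+|V_j'(q_j)|\geq cr$, and hence $|\nabla H_j|/|H_j|\geq cr^{1/2}$. By Lemma~\ref{lem:thin}(b), such points have mass at most $Cr^{-1/2}Q$. Therefore $\mu(|z|\geq r)\leq Cr^{-\eta/2}Q$. So $b$ is tight, and Theorem~\ref{thm:criterion} completes the proof.
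\end{proof}

\section{Conclusion}\label{sec:conclusion}

The stabilization of every polynomial flow by additive noise is special to one complex dimension. In higher dimensions neither the rarity of deterministic blow-up nor global asymptotic stability rules out explosion. A general theory of noise-induced stabilization must therefore take into account how strongly the flow amplifies noise during its excursions, in addition to where its orbits go.

Three questions remain open. First, the balance in Section~\ref{sec:balance} predicts that Theorem~\ref{thm:osc} holds for every $k\geq3$, and so for the quadratic equation $\ddot q=6q^2$. The restriction $k\geq11$ enters in the estimate leading to \eqref{eq:Omega}, where we use a single passage near infinity for each fan of orbits. Second, the leading part of our oscillators has an isolated zero but is homogeneous only with unequal weights. We have not proved explosion for a homogeneous holomorphic field with an isolated zero. Third, our families are not open in the space of all polynomial vector fields of a given degree. We do not know whether additive noise prevents explosion for a generic such field on $\CC^N$ when $N\geq2$.

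\appendix
\section{Inequalities for Thin Regions}

\begin{lemma}\label{lem:thin}
Let $g\in H^1(\RR^n)$.
\begin{enumerate}
\item[(a)] Suppose that a measurable function $\omega\geq0$ has integral at most $L$ over every line in a fixed direction. Then $\int\omega g^2\leq LQ$. The same holds if $\RR^n$ is divided into parallel affine subspaces and the direction is chosen separately within each of them.
\item[(b)] Let $\RR^n=\CC^N$, let $H$ be a nonzero holomorphic polynomial, and let $0<a<2$. Then
\[
\int\Big|\frac{\partial_{z_j}H}H\Big|^ag^2\leq CQ\qquad\text{for every }j ,
\]
where $C$ depends only on $a$ and the degree of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
On almost every line, $\sup g^2\leq\int(g^2+|g'|^2)$. Fubini's theorem then gives (a).

For (b), fix all variables except $z_j$. For almost every choice of them, $H$ is a nonzero polynomial in $z_j$. If $c_1,c_2,\dots$ are its roots, then $|\partial_{z_j}H/H|\leq\sum_i|z_j-c_i|^{-1}$. Choose $t>1$ with $at<2$. The function $|z_j-c_i|^{-a}$ lies in $L^t$ on the unit disc around $c_i$ and is at most one outside it. By H\"older's inequality and the embedding $H^1(\CC)\subset L^{2t/(t-1)}(\CC)$,
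\[
\int_\CC|z_j-c_i|^{-a}g^2\,d^2z_j\leq C\|g\|_{H^1(\CC)}^2 ,
\]
uniformly in $c_i$. Summing over $i$ and integrating over the other variables gives the claim.
\end{proof}

\begin{thebibliography}{GLM$^+$17}

\bibitem[AKM12]{AKM}
A.~Athreya, T.~Kolba and J.~C. Mattingly.
Propagating Lyapunov functions to prove noise-induced stabilization.
\emph{Electron. J. Probab.} 17 (2012), no.~96.

\bibitem[BHW12]{BHW}
J.~Birrell, D.~P. Herzog and J.~Wehr.
The transition from ergodic to explosive behavior in a family of stochastic differential equations.
\emph{Stochastic Process. Appl.} 122 (2012), 1519--1539.

\bibitem[CFK$^+$15]{Chen}
J.~P. Chen, L.~Ford, D.~Kielty, R.~Majumdar, H.~McCain, D.~O'Connell and F.~N. Shum.
Stabilization by noise of a $\CC^2$-valued coupled system.
arXiv:1510.09221.

\bibitem[CKRZ08]{CKRZ}
P.~Constantin, A.~Kiselev, L.~Ryzhik and A.~Zlato\v{s}.
Diffusion and mixing in fluid flow.
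\emph{Ann. of Math.} 168 (2008), 643--674.

\bibitem[GHW11]{GHW}
K.~Gaw\c{e}dzki, D.~P. Herzog and J.~Wehr.
Ergodic properties of a model for turbulent dispersion of inertial particles.
\emph{Comm. Math. Phys.} 308 (2011), 49--80.

\bibitem[GLM$^+$17]{GLMNS}
A.~Gomez, J.~J. Lee, C.~Mueller, E.~Neuman and M.~Salins.
On uniqueness and blowup properties for a class of second order SDEs.
\emph{Electron. J. Probab.} 22 (2017).

\bibitem[Gri99]{Gri}
A.~Grigor'yan.
Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds.
\emph{Bull. Amer. Math. Soc.} 36 (1999), 135--249.

\bibitem[HM15a]{HM1}
D.~P. Herzog and J.~C. Mattingly.
Noise-induced stabilization of planar flows I.
\emph{Electron. J. Probab.} 20 (2015).

\bibitem[HM15b]{HM2}
D.~P. Herzog and J.~C. Mattingly.
Noise-induced stabilization of planar flows II.
\emph{Electron. J. Probab.} 20 (2015).

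\bibitem[LS14]{LS}
M.~Leimbach and M.~Scheutzow.
Blow-up of a stable stochastic differential equation.
arXiv:1408.0933.

\bibitem[Sch93]{Sch}
M.~Scheutzow.
Stabilization and destabilization by noise in the plane.
\emph{Stochastic Anal. Appl.} 11 (1993), 97--113.

\bibitem[Sei17]{Seiler}
E.~Seiler.
Status of complex Langevin.
arXiv:1708.08254.

\end{thebibliography}

\end{document}
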